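\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneous Tube Domains]{A Short Proof of a Classification of
Homogeneous Tube Domains in $\CC^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32M10; Secondary 32V15, 53A15}
\keywords{Tube domains, Affine homogeneity, Holomorphic equivalence}

\begin{abstract}
Eastwood, Ezhov, and Isaev showed that, up to biholomorphism, there are
fourteen tube domains in $\CC^4$ over affinely homogeneous bases with a
non-degenerate affinely homogeneous hypersurface in the boundary. We give a
short proof that uses no computer algebra, no prior classification of
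hypersurfaces, and no determination of holomorphic automorphism groups. The
bases are found from a grading of their symmetry algebras. The tubes are told
apart by their envelopes of holomorphy, their Levi forms, and the sign of one
quartic form. Homogeneity of the hypersurface need not be assumed.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Bounded homogeneous domains have a well developed structure theory, which
begins with \'E.~Cartan \cite{C} and leads to the Siegel domain models of
Vinberg, Gindikin, and Pyatetskii-Shapiro (see \cite{P-S}). Much less is known
without boundedness, although Penney \cite{P} has provided models for rational
homogeneous domains. Tubes are a convenient source of examples. If a domain
$\Omega\subset\RR^n$ is affinely homogeneous, then its affine symmetries and
the imaginary translations together act transitively on
$D_\Omega:=\Omega+i\RR^n$.

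Eastwood, Ezhov, and Isaev \cite{EEI} classified these tubes for $n=4$ when
$\partial\Omega$ contains an affinely homogeneous hypersurface that is
non-degenerate, meaning that its second fundamental form is non-degenerate.
Their proof starts from the computer-assisted list of twenty types of
homogeneous hypersurfaces with isotropy in \cite{EE}. Further machine
computations find the open orbits of the symmetry algebras and of their
subalgebras. The new domains that result are then distinguished by passing to
Chern--Moser normal form and finding their full automorphism groups.

We give a direct proof of their theorem, in the following slightly stronger
form.

\begin{theorem}\label{classify}
Let $\Omega\subset\RR^4$ be an affinely homogeneous domain whose boundary
contains a smooth non-degenerate hypersurface. Then $D_\Omega$ is
biholomorphic to exactly one of the fourteen domains
$$\begin{array}{rcl}
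B_\pm^{\gtrless}&:=&\{z\in\CC^4:x_4\gtrless x_1^2+x_2^2\pm x_3^2\},\\[2pt]
H^{\gtrless}&:=&\{z\in\CC^4:x_4\gtrless x_1x_2+x_3^2,\ x_1>0\},\\[2pt]
N_\pm^{\gtrless}&:=&\{z\in\CC^4:x_4\gtrless x_1x_2+x_3^2+x_1^2x_3\pm
x_1^4\},\\[2pt]
C^{\gtrless}&:=&\{z\in\CC^4:x_4\gtrless x_1x_2+x_1x_3^2,\ x_1>0\},\\[2pt]
D^{\gtrless}&:=&\{z\in\CC^4:x_4^2\gtrless x_1x_2+x_1^2x_3,\ x_1>0\},
\end{array}$$
where $x_j=\Re z_j$ and the choices of $\pm$ and $\gtrless$ are independent.
Each of the fourteen occurs.
\end{theorem}

The proof explains the length of the list. Apart from $B_+^>$ and $B_+^<$,
there are $2\times2\times3$ domains. The envelope of holomorphy is $\CC^4$ or
a half-space. The Levi form has type $++-$ or $+--$. Finally, a quartic form
on the Levi null cone is zero, non-negative, or non-positive.

Several ingredients have appeared before. That the isotropy of the boundary
must contain a dilation was shown with moving frames by Ezhov, Medvedev, and
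Schmalz \cite[\S4]{EMS}, who used it to find the local affine types of such
boundaries under hypotheses on signature and isotropy. Our
Lemma~\ref{dilation} is a version of their criterion. The normalisation of an
isotropy generator, the special values $a=\frac13,\frac12,1$ below, and the
resulting shapes of the defining function occur in \cite{EE}. There the
remaining symmetries in the case $a=1$ are found by computer. Here the
dilation grades the symmetry algebra, which prescribes the form of these
symmetries in advance and also removes the search through subalgebras. The
substitution (\ref{change}) is essentially that of Eastwood and Isaev
\cite{EI}. The quartic form is, up to a constant, the Chern--Moser tensor
\cite{CM} on null vectors, whose sign was used as an obstruction to CR
embeddings by Huang and Zhang \cite{HZ} (see also \cite{HZa}). We prove the
invariance we need directly. Beyond elementary facts, we quote only the
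existence of the affine normal and Bochner's tube theorem. The automorphism
groups computed in \cite{EEI}, and the comparison with Penney's nil-balls made
there, are neither used nor reproved.

In Section~\ref{bases} we find the possible bases and prove
Theorem~\ref{classify}, except for the inequivalence of the listed domains.
Section~\ref{envelopes} shows that any biholomorphism between two of them
extends across the boundary, which separates most pairs.
Section~\ref{curvature} separates the rest.

\section{Classification of the Bases}\label{bases}

Let $\Omega$ be as in Theorem~\ref{classify}, and let
$\Gamma\subset\partial\Omega$ be a small piece of a smooth non-degenerate
hypersurface. The affine transformations preserving $\Omega$ form a Lie group,
whose identity component $G$ is transitive on $\Omega$. We regard its Lie
algebra $\g$ as a space of affine vector fields and write
$\partial_j=\partial/\partial x_j$ and $f_j=\partial_jf$.

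Let $\Sigma\subset\RR^4$ be the set where the fields in $\g$ fail to span
$\RR^4$. It is $G$-invariant and, being a proper algebraic subset, closed and
nowhere dense. The orbits outside $\Sigma$ are open, so they are the
components of $\RR^4\setminus\Sigma$. One of them is $\Omega$, and hence
$\Gamma\subset\Sigma$. Every $X\in\g$ is tangent to $\Gamma$, since otherwise
its flow would sweep $\Gamma$ over an open subset of $\Sigma$.

\begin{lemma}\label{dilation}
There are affine coordinates centred at a point of $\Gamma$ such that:
\begin{enumerate}
\item[(i)] near $0$, both $\Sigma$ and $\Gamma$ coincide with a real-analytic
graph $x_4=f(x_1,x_2,x_3)$, where $f=Q+O(3)$ and $Q$ is a non-degenerate
quadratic form;
\item[(ii)] the values of $\g$ at $0$ span the tangent plane $x_4=0$;
\item[(iii)] $\g$ contains a field $E=E'+2x_4\partial_4$, where $E'$ is a
linear field on $\RR^3$ with $E'f=2f$.
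\end{enumerate}
\end{lemma}

\begin{proof}
A co-oriented non-degenerate hypersurface in $\RR^4$ carries a canonical
smooth transverse field $\xi$, the affine normal
\cite[Chapter~II, \S3]{NS}. An affine map $g$ with $\det g>0$ takes $\xi$ to
$(\det g)^{2/5}$ times the affine normal of the image. Near
$\Gamma\times\{0\}$, the map $\Phi(p,t)=p+t\xi(p)$ is a local diffeomorphism,
and for $g\in G$ near the identity we have
\begin{equation}\label{normal}
g\,\Phi(p,t)=\Phi\bigl(gp,(\det g)^{2/5}t\bigr).
\end{equation}
In the coordinates $(p,t)$, therefore, $X\in\g$ becomes
$X|_\Gamma+\frac25(\operatorname{div}X)\,t\,\partial_t$. So for small
$t\neq0$, we have $\Phi(p,t)\notin\Sigma$ if and only if the map
$$\g\longrightarrow T_p\Gamma\oplus\RR,\qquad
X\longmapsto\bigl(X(p),\operatorname{div}X\bigr)$$
is onto. As $\Sigma$ is nowhere dense, this holds at some $p\in\Gamma$, and
then at all nearby points. Thus $\Sigma=\Gamma$ near $p$. Moreover $\Gamma$ is
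locally an orbit, so it is analytic there.

Put the origin at $p$, with tangent plane $x_4=0$ and with $\xi(p)$ along the
$x_4$-axis. Choose $E\in\g$ with $E(0)=0$ and $\operatorname{div}E=5$. Its
flow is linear, preserves the tangent plane, and by (\ref{normal}) multiplies
$\xi(p)$ by $e^{2s}$ at time $s$. Hence $E=E'+2x_4\partial_4$, and tangency to
$\Gamma$ says that $E'f=2f$.
\end{proof}

Given a function $f$ on a domain $U\subset\RR^3$, we put $\rho:=f-x_4$. The
\emph{sides} of its graph are the two subsets of $U\times\RR$ on which
$\rho>0$ and $\rho<0$.

\begin{proposition}\label{affine}
Up to affine equivalence, $\Omega$ is a side of the graph of one of the
following functions:
\begin{enumerate}
\item[(a)] $x_1^2+x_2^2+x_3^2$ on $\RR^3$;
\item[(b)] $x_1x_2+x_3^2+\gamma x_1^3+\beta x_1^2x_3+\alpha x_1^4$ on $\RR^3$,
for some $\alpha,\beta,\gamma\in\RR$;
\item[(c)] $x_1x_2+x_1^mx_3^2$ on $\{x_1>0\}$, for some $m\in\{0,1,-1\}$.
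\end{enumerate}
\end{proposition}

\begin{proof}
Use the coordinates of Lemma~\ref{dilation}. In each case below, $f$ will
extend analytically to a set $U\ni0$ that is $\RR^3$ or an open half-space. By
analytic continuation $\g$ is tangent to the whole graph, which therefore lies
in $\Sigma$. It then suffices to show that
\begin{equation}\label{sides}
\Sigma\text{ contains }\partial U\times\RR\text{ and misses both sides of the
graph.}
\end{equation}
Indeed, the two sides are then components of $\RR^4\setminus\Sigma$, and
$\Omega$ is one of them because $0\in\partial\Omega$.

Since $E'Q=2Q$, the matrix of $E'$ is the identity plus an element of
$\mathfrak{so}(Q)$. Its eigenvalues are thus $1$ and $1\pm a$, with $a^2$
real.

\smallskip\noindent\emph{Case 1: $a^2\le0$.}
The eigenvalues of $E'$ on forms of degree $d$ have real part $d$, so $f=Q$.
Up to the sign of $x_4$, this is of type (a) or (b). As $s\to\infty$, the flow
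$e^{-sE}$ carries every point towards $0$, and it preserves both $\Sigma$ and
the graph. These sets agree near $0$, so they agree everywhere. This gives
(\ref{sides}).

\smallskip
From now on $a>0$. The eigenvectors for $1\pm a$ are $Q$-null. After a linear
change of $x_1,x_2,x_3$ and possibly of the sign of $x_4$, we have
\begin{equation}\label{weights}
Q=x_1x_2+x_3^2,\quad E=\sum_{j=1}^4 w_jx_j\partial_j,\quad
(w_1,w_2,w_3,w_4)=(1-a,1+a,1,2).
\end{equation}
Give $x_j$ weight $w_j$ and $\partial_j$ weight $-w_j$. Every monomial in $f$
has weight~$2$. Since $\g$ is invariant under $\operatorname{ad}E$, it
contains the weighted homogeneous components of each of its elements. By
Lemma~\ref{dilation}(ii), it therefore contains fields
$$X_j=\partial_j+(\text{linear terms})\quad\text{of weight }-w_j,\qquad
j=1,2,3.$$
A term $x_k\partial_l$ can appear in $X_j$ only if
\begin{equation}\label{resonance}
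w_j+w_k=w_l.
\end{equation}
Tangency to first order shows that the coefficient of $\partial_4$ in $X_j$ is
$\partial_jQ$ plus a multiple of $x_4$.

The sums $w_j+w_k$ with $j\le3$ are $2-2a$, $2-a$, $2$, $3-a$, $3$, and sums
that exceed every weight. Compare these with the four weights. Unless
$a\in\{\frac13,\frac12,1\}$, the only relations (\ref{resonance}) are
$w_1+w_2=2w_3=w_4$ and, when $a=2$, also $w_1+w_4=w_3$ and $w_3+w_4=w_2$.

\smallskip\noindent\emph{Case 2: $a=\frac13$ or $\frac12$.}
Listing the monomials of weight $2$ gives $f=Q+\gamma x_1^3$ or
$f=Q+\beta x_1^2x_3+\alpha x_1^4$, respectively. All weights are positive, so
(\ref{sides}) follows as in Case~1.

\smallskip\noindent\emph{Case 3: $a\notin\{\frac13,\frac12,1\}$.}
For some constants $\lambda$ and $\mu$,
$$X_1=\partial_1+x_2\partial_4+\lambda x_4\partial_3,\quad
X_2=\partial_2+x_1\partial_4,\quad
X_3=\partial_3+2x_3\partial_4+\mu x_4\partial_2.$$
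Tangency gives $f_2=x_1$, $f_1+\lambda ff_3=x_2$, and $f_3+\mu x_1f=2x_3$.
Differentiating the last two equations in $x_2$ yields
$\lambda x_1f_3=\mu x_1^2=0$. So $\lambda=\mu=0$ and $f=Q$. The fields $X_j$
are independent and annihilate $\rho$, whereas $E\rho=2\rho$. This gives
(\ref{sides}).

\smallskip\noindent\emph{Case 4: $a=1$.}
The weights are $(0,2,1,2)$, so $X_2=\partial_2+x_1(b\partial_2+\partial_4)$.
Replacing $x_2$ by $x_2-bx_4$ preserves (\ref{weights}) and makes $b=0$. Then
$f_2=x_1$, and so
$$f=x_1x_2+\psi(x_1)x_3^2,\qquad\psi(0)=1.$$
The other two fields have the form
$$\begin{array}{l}
X_1=(1+kx_1)\partial_1+lx_3\partial_3+(b_1x_2+b_2x_4)\partial_2
+(x_2+b_3x_4)\partial_4,\\[3pt]
X_3=(1+cx_1)\partial_3+x_3(e\,\partial_2+2\partial_4).
\end{array}$$
We choose $X_1$ with $k=0$ if this is possible. The field $[X_1,X_3]+lX_3$ has
weight $-1$, and its $\partial_3$-coefficient is $c(1+kx_1)$. If $c\ne0$, we
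use a multiple of it in place of $X_3$. Thus we may assume $c\in\{0,k\}$.

Tangency of $X_1$ reads
$$x_2+b_3f=(1+kx_1)(x_2+\psi'x_3^2)+2l\psi x_3^2+x_1(b_1x_2+b_2f).$$
The coefficient of $x_1^2x_2$ gives $b_2=0$. The terms in $x_3^2$, together
with tangency of $X_3$, then give
$$(1+kx_1)\psi'=(b_3-2l)\psi,\qquad 2(1+cx_1)\psi=2-ex_1.$$
By the first equation, $\psi$ is a real power of $1+kx_1$, or an exponential
if $k=0$. By the second, it is a quotient of polynomials of degree at most
one. Therefore
$$\psi=(1+kx_1)^m,\qquad m\in\{0,1,-1\}.$$

Put $U=\{1+kx_1>0\}$. On $U\times\RR$, the matrix obtained by applying
$X_1,E,X_3,X_2$ to the coordinates $x_1,\rho,x_3,x_2$ is triangular, with
diagonal entries $1+kx_1$, $2\rho$, $1+cx_1$, $1$. So $\Sigma$ misses both
sides. If $k=0$, then $U=\RR^3$ and $f=Q$, and we are done.

Suppose $k\neq0$. To prove (\ref{sides}), we show that $Yx_1$ is a constant
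multiple of $1+kx_1$ for every $Y\in\g$. We may take $Y$ homogeneous with
$Yx_1\neq0$, so that its weight is $0$, $1$, or $2$.

In weight $0$, $Yx_1$ is an affine function of $x_1$. If it were not
proportional to $1+kx_1$, a combination of $Y$ and $X_1$ would be a choice of
$X_1$ with $k=0$.

In weight $2$, we have $Y=(qx_2+rx_4)\partial_1$. Tangency says that
$(qx_2+rf)f_1=0$, which forces $Y=0$.

In weight $1$, we can scale $Y$ to be $x_3\partial_1+(qx_2+rx_4)\partial_3$.
Tangency gives
$$1+2(q+rx_1)\psi=0,\qquad\psi'+2r\psi^2=0.$$
The first equation gives $q=-\frac12$ and $\psi'(0)=2r$, while the second
gives $\psi'(0)=-2r$. So $r=0$ and $[X_2,Y]=-\frac12\partial_3-x_3\partial_4$.
But then $-2[[X_2,Y],Y]$ has weight $0$ and $\partial_1$-coefficient $1$,
again contradicting the choice of $X_1$.

This proves (\ref{sides}). In the affine coordinates
$(1+kx_1,\,x_2/k,\,x_3,\,x_4+x_2/k)$, the graph is of type (c).
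\end{proof}

\begin{proof}[Proof of Theorem~\ref{classify}]
After real linear changes of coordinates, the listed domains are the tubes
over the sides of the following seven graphs.
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|}\hline
Pair&$f$&$U$&Basepoint\\ \hline
$B_+$&$x_1^2+x_2^2+x_3^2$&$\RR^3$&$(0,0,0,0)$\\ \hline
$B_-$&$x_1x_2+x_3^2$&$\RR^3$&$(0,0,0,0)$\\ \hline
$N_+$&$x_1x_2+x_3^2+x_1^2x_3+x_1^4$&$\RR^3$&$(0,0,0,0)$\\ \hline
$N_-$&$x_1x_2+x_3^2+x_1^2x_3-x_1^4$&$\RR^3$&$(0,0,0,0)$\\ \hline
$H$&$x_1x_2+x_3^2$&$x_1>0$&$(1,0,0,0)$\\ \hline
$C$&$x_1x_2+x_1x_3^2$&$x_1>0$&$(1,0,0,0)$\\ \hline
$D$&$x_1x_2+x_3^2/x_1$&$x_1>0$&$(1,0,0,0)$\\ \hline
\end{tabular}\end{center}
For the last row, divide the inequality defining $D^\gtrless$ by $x_1$ and
take $(x_1,-x_3,x_4,x_2)$ as new coordinates. Note that $D^>$ becomes the side
$x_4<f$. We use these models from now on. It is also convenient to rescale
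$\CC^4$ so that $x_j=z_j+\bar z_j$.

Types (a) and (c) of Proposition~\ref{affine} are in the table. For type (b),
apply the polynomial automorphism
\begin{equation}\label{change}
\begin{array}{ll}
u_1=z_1,&u_2=z_2+3\gamma z_1^2+2\beta z_1z_3+4\alpha z_1^3,\\[3pt]
u_3=z_3+\frac12\beta z_1^2,\qquad&u_4=z_4-f(z_1,z_2,z_3).
\end{array}
\end{equation}
Expanding $f(z+\bar z)$ shows that
$$\rho=2\Re(\bar u_1u_2-u_4)+2|u_3|^2+\kappa|u_1|^4,\qquad
\kappa=6\alpha-\tfrac12\beta^2.$$
The scaling $(u_1,u_2)\mapsto(su_1,u_2/s)$, with $s>0$, shows that only the
sign of $\kappa$ matters. The rows $B_-$, $N_+$, $N_-$ have
$\kappa=0,\frac{11}2,-\frac{13}2$. So $D_\Omega$ is equivalent to a listed
domain.

To see that each occurs, we exhibit three affine fields that annihilate $\rho$
and are independent on $U\times\RR$. For $B_\pm$, take
$\partial_j+f_j\partial_4$. For the other rows, take
$\partial_2+x_1\partial_4$ and
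$$\begin{array}{cll}
N_\pm:&\partial_1+(\pm8-2)x_3\partial_2\mp4x_1\partial_3+x_2\partial_4,\quad
&\partial_3-x_1\partial_2+2x_3\partial_4,\\[2pt]
H:&x_1\partial_1-x_2\partial_2,&\partial_3+2x_3\partial_4,\\[2pt]
C:&x_1\partial_1-x_2\partial_2-\frac12x_3\partial_3,
&\partial_3-2x_3\partial_2,\\[2pt]
D:&x_1\partial_1-x_2\partial_2+\frac12x_3\partial_3,
&x_1\partial_3+2x_3\partial_4.
\end{array}$$
The field $E$ in (\ref{weights}) satisfies $E\rho=2\rho$ if we take $a=0$ for
$B_\pm$, $a=\frac12$ for $N_\pm$, and $a=1$ for $H$, $C$, $D$. The flows of all
four fields preserve $U\times\RR$. By connectedness, the first three generate
a group transitive on the graph, and the four together generate a group
transitive on each side. The graphs are non-degenerate, since the Hessian of
$f$ has signature $(3,0)$ in the first row and $(2,1)$ in the others.

It remains to show that no two of the fourteen domains are equivalent. This is
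Theorem~\ref{distinct} below.
\end{proof}

\section{The Envelopes of Holomorphy}\label{envelopes}

For a connected tube $T$, let $\widehat T$ be its convex hull. Bochner's
theorem \cite[Theorem~2.5.10]{H} states that every holomorphic function on $T$
extends holomorphically to $\widehat T$.

It follows that a biholomorphism $F:T\to T'$ of connected tubes extends to a
biholomorphism $\widehat T\to\widehat{T'}$. We recall the standard argument.
The components of $F$ extend to $\widehat T$. A point outside $\widehat{T'}$
lies on a complex hyperplane $\{\ell=0\}$ that misses $\widehat{T'}$. Since
$1/(\ell\circ F)$ also extends, $F$ omits this point. The same applies to
$F^{-1}$, and the two extensions are inverse to each other by the identity
theorem.

\begin{proposition}\label{extend}
The domain $B_+^>$ is equivalent to no other listed domain. Let $F:T\to T'$ be
a biholomorphism between two of the remaining thirteen, with data $f,U,\rho$
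and $f',U',\rho'$. Then $U=U'$, the Hessians of $f$ and $f'$ have the same
signature, and $F$ extends to an automorphism of the tube over $U\times\RR$
satisfying
\begin{equation}\label{factor}
\rho'\circ F=\lambda\rho
\end{equation}
for a smooth function $\lambda>0$.
\end{proposition}

\begin{proof}
The domain $B_+^>$ is convex. We claim that each of the other bases has convex
hull $U\times\RR$. This is clear for $B_+^<$. In the remaining cases
$f-x_1x_2$ is independent of $x_2$. Given $x\in U\times\RR$, fix a small
$\varepsilon>0$ and consider the two points
$$x\pm(\varepsilon,\,s,\,0,\,sx_1).$$
At each of them, $\rho$ equals $\varepsilon s$ plus a quantity independent of
$s$. So for suitable $s$ both lie on the prescribed side, and their midpoint
is $x$. This proves the claim.

Thus only $B_+^>$ equals its convex hull, which gives the first assertion. The
other hulls are $\CC^4$ and $\{x_1>0\}$, which are inequivalent by Liouville's
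theorem. Hence $U=U'$. The extension of $F$ maps the boundary $M=\{\rho=0\}$
of $T$ in $\widehat T$ onto $M'=\{\rho'=0\}$. So (\ref{factor}) holds with a
smooth, nowhere zero $\lambda$, necessarily of constant sign.

Identify the complex tangent spaces of $M$ with $\CC^3$ by dropping the last
coordinate, and do the same for $M'$. The Levi form of $\rho$ is then the
Hermitian form defined by the Hessian of $f$. By (\ref{factor}), $F$ pulls
back the Levi form of $\rho'$ to $\lambda$ times that of $\rho$. Each has
signature $(3,0)$ or $(2,1)$, so $\lambda>0$ and the signatures agree.
\end{proof}

In particular, $B_+^<$ is also equivalent to no other listed domain. Since
$\lambda>0$, two equivalent domains lie either both above or both below their
graphs. We have only to distinguish $B_-$, $N_+$, $N_-$ from each other, and
$H$, $C$, $D$ from each other.

\section{The Curvature of the Indefinite Boundaries}\label{curvature}

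In each of these six cases, the Levi form at the basepoint is
$$h(v,w)=v_1\bar w_2+v_2\bar w_1+2v_3\bar w_3.$$
For $v\in\CC^3$, write $\partial_v=\sum v_j\partial_j$ and define
$$K(v):=\partial_v^2\partial_{\bar v}^2f
-\tfrac12\bigl|\partial_v^2\partial_3f\bigr|^2.$$
Here and below, derivatives of $f$ are evaluated at the basepoint. On null
vectors, $K$ has an invariant meaning.

\begin{lemma}\label{curves}
Let $v\ne0$ satisfy $h(v,v)=0$. Consider the germs of holomorphic curves
$z(\zeta)$ through the basepoint, with velocity $v$ in the complex tangent
space, for which
$$\rho(z(\zeta))=c|\zeta|^4+O(|\zeta|^5)$$
for some $c\in\RR$. Such curves exist, and the least value of $c$ is
$\frac14K(v)$.
\end{lemma}

\begin{proof}
The component $z_4(\zeta)$ contributes only pure powers of $\zeta$ and
$\bar\zeta$ to $\rho(z(\zeta))$, and it can be chosen to cancel all such
terms. So only the mixed terms of $f(z+\bar z)$ matter. Let the first three
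components of $z(\zeta)-z(0)$ be $v\zeta+p\zeta^2+q\zeta^3+\cdots$. Define
$t\in\CC^3$ by
$$h(t,w)=\tfrac12\partial_v^2\partial_{\bar w}f\quad\text{for all }w\in\CC^3.$$
Since $f_2=x_1$, we have $t_1=0$. Therefore
$h(t,t)=2|t_3|^2=\frac18|\partial_v^2\partial_3f|^2$. By Taylor's formula, the
mixed terms of degree at most four have, up to conjugation, the coefficients
$$\begin{array}{cl}
\zeta\bar\zeta:&h(v,v)=0,\\[2pt]
\zeta^2\bar\zeta:&h(p+t,v),\\[2pt]
\zeta^3\bar\zeta:&h(q,v)+(\text{terms independent of }q),\\[2pt]
\zeta^2\bar\zeta^2:&h(p,p)+2\Re h(t,p)
+\frac14\partial_v^2\partial_{\bar v}^2f=h(p+t,p+t)+\frac14K(v).
\end{array}$$
The second coefficient must vanish, so $p+t$ is orthogonal to $v$. A Hermitian
form of signature $(2,1)$ is non-negative on the orthogonal complement of a
non-zero null vector. Hence $c\ge\frac14K(v)$. Equality is attained by taking
$p=-t$ and choosing $q$ to make the third coefficient vanish.
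\end{proof}

\begin{theorem}\label{distinct}
The fourteen domains of Theorem~\ref{classify} are pairwise holomorphically
inequivalent.
\end{theorem}

\begin{proof}
Let $F$ be an equivalence between two of the twelve domains still in question.
The fields of Section~\ref{bases} and the imaginary translations generate a
group of automorphisms of $T$ that is transitive on $M$. So we may assume that
$F$ takes basepoint to basepoint. Then $dF$ matches the two null cones. By
(\ref{factor}), composition with $F$ matches the curves of Lemma~\ref{curves}
and multiplies $c$ by the value of $\lambda$ at the basepoint. Thus $F$
preserves $K$ on the null cone up to a positive factor.

For $B_-$ and $H$, the function $f$ is quadratic and $K=0$. For $N_\pm$,
$$K=\pm24|v_1|^4-\tfrac12|2v_1^2|^2.$$
For $C$ and $D$, put $y=x_1-1$. The cubic and quartic terms of $f$ are
$yx_3^2$ for $C$, and $-yx_3^2+y^2x_3^2$ for $D$. In both cases
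$\frac12|\partial_v^2\partial_3f|^2=8|v_1v_3|^2$, while
$$\partial_v^2\partial_{\bar v}^2(y^2x_3^2)
=16|v_1v_3|^2+8\Re(v_1^2\bar v_3^2).$$
We obtain the following values of $K$.
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
Envelope&$K=0$&$K\ge0$&$K\le0$\\ \hline
$\CC^4$&$B_-$&$N_+:\ 22|v_1|^4$&$N_-:\ -26|v_1|^4$\\ \hline
$x_1>0$&$H$&$D:\ 16(\Re v_1\bar v_3)^2$&$C:\ -8|v_1v_3|^2$\\ \hline
\end{tabular}\end{center}
The four forms in the last two columns are non-zero at the null vector
$(1,-1,1)$. So $F$ cannot relate different columns. By
Proposition~\ref{extend}, it cannot relate different rows, or opposite sides
of the same graph. Hence $T=T'$.
\end{proof}

This completes the proof of Theorem~\ref{classify}.

\end{document}
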